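# The Chabauty space of the three-dimensional Heisenberg group: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bridson, de la Harpe and Kleptsyn determined the structure of the space $\mathcal C(H)$ of closed subgroups of the Heisenberg group. We give a short proof of their two main theorems. The homeomorphism between the space of closed subgroups of $\mathbf C$ and the 4-sphere is obtained from one formula, in which the colatitude is the sum of the arctangents of the two successive minima. The passage from $\mathbf C$ to $H$ rests on one lemma about limits of projections, and abelian subgroups are approximated by lattices by means of a small rotation.

## 1. Introduction

The closed subgroups of a locally compact group $G$ are the points of a compact space $\mathcal C(G)$, whose topology is due to Chabauty [Chaba–50]. Inside it lie the spaces $\mathcal L(G)$ of lattices, $\mathcal A(G)$ of abelian closed subgroups and $\mathcal N(G)$ of normal closed subgroups. We write $\mathcal C_S(G)$ for the space of closed subgroups isomorphic to a given topological group $S$.

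Few of these spaces are known explicitly. Hubbard and Pourezza showed that $\mathcal C(\mathbf C)$ is a 4-sphere [HubPo–79], and Kloeckner gave another proof, using Seifert fibrations, in his study of $\mathcal C(\mathbf R^n)$ [Kloec–09]. The case of the Heisenberg group was settled by Bridson, de la Harpe and Kleptsyn [BrHaK–09]. Their proof, which is outlined in [Harpe–08], is the only one known to us.

$$* \quad * \quad * \quad * \quad *$$

The aim of this note is to prove Theorems 1.3 and 1.4 of [BrHaK–09] in full by a shorter route. We use no result of that paper, and we do not assume the theorem of Hubbard and Pourezza.

**Some notation.** Let $\mathbf S^3\subset\mathbf C^2$ be the unit sphere, and let $T=\{(a,b)\in\mathbf S^3\mid a^3=27b^2\}$, a trefoil knot. Points of the unit sphere $\mathbf S^4\subset\mathbf C^2\times\mathbf R$ are written
$$[u,h]=(u\sin h,\ \cos h),\qquad u\in\mathbf S^3,\quad 0\le h\le\pi .$$
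The suspension of $T$ is the 2-sphere $\Sigma^2=\{[u,h]\mid u\in T\}$. We write $\mathbf P^1,\mathbf P^2$ for the real projective line and plane, $\mathbf K$ for the Klein bottle, and $\approx$ for homeomorphism.

**1.1. Theorem (Hubbard and Pourezza; compare [BrHaK–09, Theorem 4.6]).** *There is a homeomorphism $F:\mathcal C(\mathbf C)\to\mathbf S^4$ with the following properties.*

(i) *The lattices correspond to $\mathbf S^4\smallsetminus\Sigma^2$. The subgroups isomorphic to $\mathbf R^2$, $\mathbf R\oplus\mathbf Z$, $\mathbf R$, $\mathbf Z$, $\{0\}$ correspond respectively to the parts of $\Sigma^2$ where $h=0$, $0<h<\frac\pi2$, $h=\frac\pi2$, $\frac\pi2<h<\pi$, $h=\pi$.*

(ii) *Complex conjugation corresponds to the involution $\sigma(a,b,r)=(\bar a,\bar b,r)$.*

(iii) *The closed subgroups of $\mathbf R$ correspond to a quarter $I$ of a great circle.*

*The sphere $\Sigma^2$ fails to be locally flat exactly at the two poles.*

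The Heisenberg group is $H=\mathbf C\times\mathbf R$ with the product
$$(z,t)(z',t')=\big(z+z',\ t+t'+\tfrac12\omega(z,z')\big),\qquad \omega(z,z')=\operatorname{Im}(\bar zz').$$
Its centre $Z(H)=\{0\}\times\mathbf R$, which we identify with $\mathbf R$, is the kernel of the projection $p:H\to\mathbf C$. As in [BrHaK–09], we consider:

- the space $\mathcal L_n(H)$ of lattices $\Lambda$ such that $[\Lambda,\Lambda]$ has index $n$ in $\Lambda\cap Z(H)$, for each integer $n\ge1$;
- the space $\mathcal L_\infty(H)=\{p^{-1}(L)\mid L\in\mathcal L(\mathbf C)\}$;
- the space $\mathcal C_{\ge Z}(H)$ of closed subgroups containing $Z(H)$.

**1.2. Theorem (Bridson, de la Harpe and Kleptsyn).** *The compact space $\mathcal C(H)$ is arc-connected and is not locally connected. It is the disjoint union of $\mathcal L(H)$ and $\mathcal A(H)\cup\mathcal C_{\ge Z}(H)$. Moreover:*

(i) *$\mathcal L(H)$ is open and dense, and its connected components are the $\mathcal L_n(H)$. All are homeomorphic to one aspherical 6-manifold, a 2-torus bundle over $\mathcal L(\mathbf C)\approx GL_2(\mathbf R)/GL_2(\mathbf Z)$.*

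(ii) *$\mathcal A(H)$ is homeomorphic to the quotient of $\mathbf S^4\times\mathbf P^1$ in which each circle $\{x\}\times\mathbf P^1$, for $x$ in the tame arc $I$, is collapsed to a point.*

(iii) *The map $j:x\mapsto p^{-1}(F^{-1}(x))$ is a homeomorphism $\mathbf S^4\to\mathcal C_{\ge Z}(H)$, and $j(\Sigma^2)=\mathcal C_{\ge Z}(H)\smallsetminus\mathcal L_\infty(H)$. The intersection $\mathcal A(H)\cap\mathcal C_{\ge Z}(H)$ is the closed 2-disc in $j(\Sigma^2)$ formed by the $p^{-1}(D)$ with $D\cong\{0\}$, $\mathbf Z$ or $\mathbf R$.*

(iv) *$\mathcal L(H)\cup\mathcal L_\infty(H)=\{C\in\mathcal C(H)\mid p(C)\in\mathcal L(\mathbf C)\}$.*

(v) *There is a continuous map $f:\mathcal C(H)\to\mathbf S^4$, constant on $\mathcal A(H)$, with $f\circ j$ homotopic to the identity. Thus $\mathcal C_{\ge Z}(H)$ is a weak retract of $\mathcal C(H)$, and $\pi_4(\mathcal C(H))$ surjects onto $\mathbf Z$.*

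(vi) *$\mathcal N(H)$ consists of the sphere $\mathcal C_{\ge Z}(H)$ and the interval $\mathcal C(Z(H))$, which meet in one endpoint of the interval.*

**1.3. Theorem (Bridson, de la Harpe and Kleptsyn).** *Each $\mathcal L_n(H)$ is homeomorphic to the quotient of $\operatorname{Aut}(H)\cong\mathbf R^2\rtimes GL_2(\mathbf R)$ by $\mathbf Z^2\rtimes GL_2(\mathbf Z)$. For every $n$, the frontier of $\mathcal L_n(H)$ is $\mathcal A(H)\cup j(\Sigma^2)$. The part $\mathcal A(H)$ of this frontier is the union of*

(i) *the point $\{e\}$;*

(ii) *$\mathcal C_{\mathbf R}(H)\approx\mathbf P^2$;*

(iii) *$\mathcal C_{\mathbf Z}(H)\approx\mathbf P^2\times\,]0,\infty[$;*

(iv) *$\mathcal C_{\mathbf R^2}(H)\approx\mathbf P^1$;*

(v) *$\mathcal C_{\mathbf R\oplus\mathbf Z}(H)\approx\mathbf K\times\,]0,\infty[$, a bundle over $\mathbf P^1$ with fibre $\mathbf P^1\times\,]0,\infty[$;*

(vi) *$\mathcal C_{\mathbf Z^2}(H)$, a bundle over $\mathbf P^1$ with fibre $\mathbf S^4\smallsetminus\Sigma^2$.*

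*The remaining part is the union of*

(vii) *$\{C\in\mathcal C(H)\mid p(C)\in\mathcal C_{\mathbf R\oplus\mathbf Z}(\mathbf C)\}$;*

(viii) *the point $H$.*

*The frontier of $\mathcal L(H)$ consists of these spaces together with*

(ix) *$\mathcal L_\infty(H)$.*

*The group $\operatorname{Aut}(H)$ has uncountably many orbits in* (vi), *and finitely many in each of the other eight spaces.*

Our proof differs from the original one in three places.

1. In [BrHaK–09, Section 4], the homeomorphism of Theorem 1.1 is built on a ball from four auxiliary maps, checked against a classification of degenerating lattices, and then doubled by duality. The coarea, on which that construction is based, has no continuous extension to the subgroups isomorphic to $\mathbf R$. We replace it by a function that is continuous everywhere. This yields the global formula (3.2), from which properties (ii) and (iii) can be read off.

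2. Lemma 4.1 compares the limit of a sequence in $\mathcal C(H)$ with the limit of its projections, with no hypothesis on the first limit. It leads directly to the openness of $\mathcal L(H)$ and to the weak retraction. We thereby dispense with the general theory of cocompact and discrete subgroups, the neighbourhood bases along $\mathcal L_\infty(H)$, and the two bundle constructions [BrHaK–09, 3.1–3.5, 8.4, 8.6, 8.7].

3. Lemma 7.1 approximates every closed subgroup isomorphic to $\mathbf Z^2$ directly. The minimality of the action of $\operatorname{Aut}(H)$ on $\mathcal C_{\mathbf Z^2}(H)$ [BrHaK–09, 6.1.ii] is not needed.

Several other steps of [BrHaK–09] were already short. We keep their ideas, prove them again, and credit them where they occur.

## 2. Preliminaries on the Chabauty topology

Let $G$ be $\mathbf C$ or $H$. The space $\mathcal C(G)$ is compact and metrisable, and $C_k\to C$ if and only if the following two conditions hold [BenPe–92, Section E.1], [Harpe–08, Proposition 2]:

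- every element of $C$ is the limit of a sequence $g_k\in C_k$;
- every accumulation point of a sequence $g_k\in C_k$ lies in $C$.

By compactness, to prove that $C_k\to C$ it is enough to show that every convergent subsequence has limit $C$. We also use three standard facts.

**(2.1)** If injective linear maps $\iota_k$ between Euclidean spaces tend to an injective map $\iota$, and $C_k\to C$ in the above sense, then $\iota_k(C_k)\to\iota(C)$. Indeed, a sequence $(g_k)$ is bounded as soon as $(\iota_k(g_k))$ is.

**(2.2)** A continuous surjection between compact Hausdorff spaces is closed. It is therefore a quotient map over every subspace of its target.

**(2.3)** If a second countable locally compact group $\Gamma$ acts continuously and transitively on a locally compact Hausdorff space $X$, then each orbit map $\Gamma/\Gamma_x\to X$ is a homeomorphism [Helga–78, Chapter II, Theorem 3.2].

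## 3. The space of closed subgroups of $\mathbf C$

Up to the action of $GL_2(\mathbf R)$, a closed subgroup of $\mathbf C$ is one of $\{0\}$, $\mathbf Z$, $\mathbf R$, $\mathbf Z[i]$, $\mathbf R+i\mathbf Z$, $\mathbf C$. We attach to each a colatitude and a longitude.

### 3.I. The colatitude

For $D\in\mathcal C(\mathbf C)$ and $m=1,2$, let $\ell_m(D)\in[0,\infty]$ be the infimum of the numbers $r$ such that $D$ contains $m$ linearly independent vectors of modulus less than $r$. These successive minima are the "norms" of [Kloec–09]. Define
$$h(D)=\arctan\ell_1(D)+\arctan\ell_2(D)\ \in[0,\pi].$$
The lattices are the groups for which both minima lie in $]0,\infty[$. For the other groups, with $|w|=1$ and $s>0$, we have
$$
\begin{array}{c|ccccc}
D&\mathbf C&\mathbf Rw+\mathbf Z\,isw&\mathbf Rw&\mathbf Z\,sw&\{0\}\\ \hline
(\ell_1,\ell_2)&(0,0)&(0,s)&(0,\infty)&(s,\infty)&(\infty,\infty)\\
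h&0&\arctan s&\frac\pi2&\frac\pi2+\arctan s&\pi
\end{array}
\tag{3.1}
$$

**3.1. Lemma.** *The functions $\ell_1$ and $\ell_2$, and hence $h$, are continuous on $\mathcal C(\mathbf C)$.*

*Proof.* Let $D_k\to D$. Linear independence is an open condition, so $\limsup\ell_m(D_k)\le\ell_m(D)$.

Conversely, suppose that $\ell_m(D_k)<r<\infty$ along a subsequence. Choose $m$ independent vectors of modulus less than $r$ in $D_k$. If $m=2$, replace them by a shortest nonzero vector $u$ of the lattice they generate and a shortest vector $v$ of that lattice outside $\mathbf Ru$. Since $|v\pm u|\ge|v|\ge|u|$, the angle between $u$ and $v$ lies in $[\frac\pi3,\frac{2\pi}3]$. In either case, multiply the vectors by positive integers to bring their moduli into $[\frac r2,r]$. Along a further subsequence they converge to $m$ independent vectors of $D$, so $\ell_m(D)\le r$. $\square$

### 3.II. The longitude

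The set $\mathcal S=\{D\mid\ell_1(D)=1\}$ is compact. It consists of lattices and of the groups $\mathbf Zw$ with $|w|=1$. For $D\ne\{0\},\mathbf C$, define $\nu(D)\in\mathcal S$ by
$$
\nu(D)=\begin{cases}\ell_1(D)^{-1}D&\text{if $D$ is discrete,}\\ \mathbf Zw&\text{if the identity component of $D$ is $\mathbf Rw$, with $|w|=1$.}\end{cases}
$$

**3.2. Lemma.** *The map $\nu$ is continuous, and $h$ maps each fibre of $\nu$ bijectively onto $]0,\pi[$.*

*Proof.* On the open set $\{0<\ell_1<\infty\}$, continuity follows from Lemma 3.1 and (2.1). Now let $D$ have identity component $\mathbf Rw$, and suppose that $D_k\to D$ and $\nu(D_k)\to E\in\mathcal S$. The number $\ell_2(\nu(D_k))$ is $\ell_2(D_k)/\ell_1(D_k)$ if $D_k$ is discrete, and $\infty$ otherwise. As $\ell_1(D)=0<\ell_2(D)$, we get $\ell_2(E)=\infty$. So $E=\mathbf Zw'$ with $|w'|=1$.

Choose $w_k\in\nu(D_k)$ tending to $w'$. Put $\varepsilon_k=\ell_1(D_k)$ if $D_k$ is discrete, and $\varepsilon_k=1/k$ otherwise. Then $\mathbf Z\varepsilon_kw_k\subset D_k$ and $0<\varepsilon_k\to0$, so that $\mathbf Rw'\subset D$. Hence $E=\nu(D)$, and $\nu$ is continuous.

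The fibre over a lattice $L$ is $\{sL\mid s>0\}$, and $h(sL)=\arctan s+\arctan(s\ell_2(L))$ increases strictly from $0$ to $\pi$. The fibre over $\mathbf Zw$ consists of the three middle columns of (3.1), on which $h$ takes each value in $]0,\pi[$ once. $\square$

The next lemma is Quillen's argument [Milno–71, §10], with the cyclic groups included as in [HubPo–79] and [Mosto–04]. For a discrete subgroup $D\neq\{0\}$ of $\mathbf C$, set
$$\mathbf g(D)=\big(g_2(D),g_3(D)\big)=\Big(60\sum_{z\in D\smallsetminus\{0\}}z^{-4},\ \ 140\sum_{z\in D\smallsetminus\{0\}}z^{-6}\Big).$$
We use the classical uniformisation theorem: $\mathbf g$ is a bijection from the set of lattices onto $\{(a,b)\in\mathbf C^2\mid a^3\ne27b^2\}$ [Silve–86, Proposition VI.3.6 and Theorem VI.5.1].

**3.3. Lemma.** *There is a homeomorphism $\theta:\mathcal S\to\mathbf S^3$ which commutes with complex conjugation and maps the set of cyclic groups onto $T$.*

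*Proof.* The values $\zeta(4)=\pi^4/90$ and $\zeta(6)=\pi^6/945$ give $\mathbf g(\mathbf Zw)=(3c^2,c^3)$, where $c=2\pi^2/(3w^2)$. So $\mathbf g$ maps the infinite cyclic groups bijectively onto the curve $a^3=27b^2$ minus the origin. It is therefore a bijection from the nontrivial discrete subgroups onto $\mathbf C^2\smallsetminus\{0\}$.

For $D\in\mathcal S$, there is a unique $s>0$ such that $\mathbf g(sD)=(s^{-4}g_2(D),s^{-6}g_3(D))$ lies in $\mathbf S^3$, and $s$ depends continuously on $\mathbf g(D)$. Put $\theta(D)=\mathbf g(sD)$. This is a bijection with the two stated properties.

Since $\mathcal S$ is compact, it remains to see that $\mathbf g$ is continuous on $\mathcal S$. The points of a group in $\mathcal S$ are at mutual distance at least $1$. So at most $(2R+1)^2$ of them have modulus at most $R$, and the two series converge uniformly on $\mathcal S$. For the same reason, if $D_k\to D$ in $\mathcal S$ and $D$ misses the circle $|z|=R$, then for large $k$ the points of $D_k$ inside this circle correspond bijectively to those of $D$, and converge to them. Hence $\mathbf g(D_k)\to\mathbf g(D)$. $\square$

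### 3.III. Proof of Theorem 1.1

Define
$$F(D)=\big[\,\theta(\nu(D)),\ h(D)\,\big],\tag{3.2}$$
the first entry being immaterial for $D=\mathbf C$ and $D=\{0\}$, where $\sin h(D)=0$. By the three lemmas, $F$ is a bijection and is continuous away from these two points. It is continuous at these points too, because $h$ is. By compactness, $F$ is a homeomorphism.

Claim (i) follows from (3.1). Claim (ii) holds because conjugation preserves $h$ and commutes with $\nu$ and $\theta$. In (iii), the arc is $I=\{[\theta(\mathbf Z),h]\mid\frac\pi2\le h\le\pi\}$.

Away from the poles, $\Sigma^2$ is a smooth submanifold. If it were locally flat at a pole, this pole would have a neighbourhood $U$ with $U\smallsetminus\Sigma^2$ homotopy equivalent to a circle. For a small polar cap $V\subset U$, the inclusion of $V\smallsetminus\Sigma^2$ in $\mathbf S^4\smallsetminus\Sigma^2\approx(\mathbf S^3\smallsetminus T)\times\,]0,\pi[$ is a homotopy equivalence, and it factors through $U\smallsetminus\Sigma^2$. The trefoil group would then be cyclic, which it is not. $\square$

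In particular, $\mathcal L(\mathbf C)$ is open and dense in $\mathcal C(\mathbf C)$. By (2.3) it is homeomorphic to $GL_2(\mathbf R)/GL_2(\mathbf Z)$, so the coarea is continuous on it. We denote by $\Delta\subset\mathcal C(\mathbf C)$ the set of closed subgroups contained in a real line. By Theorem 1.1.i,
$$F(\Delta)=\{[u,h]\mid u\in T,\ h\ge\tfrac\pi2\},\quad\text{a closed 2-disc in }\Sigma^2.\tag{3.3}$$

## 4. The Heisenberg group and its projection onto $\mathbf C$

Commutators in $H$ are given by
$$[(z,t),(z',t')]=(0,\omega(z,z')).\tag{4.1}$$
For $C\in\mathcal C(H)$, let $q(C)\in\mathcal C(\mathbf C)$ be the closure of $p(C)$. By (4.1), $C$ is abelian if and only if $q(C)\in\Delta$. This means that $C$ lies in a *vertical plane* $\mathbf Rw\times\mathbf R$ with $w\ne0$. On such a plane the group law is vector addition.

The bijection $D\mapsto p^{-1}(D)=D\times\mathbf R$ from $\mathcal C(\mathbf C)$ to $\mathcal C_{\ge Z}(H)$ preserves limits, so it is a homeomorphism. Together with Theorem 1.1 and (3.3), this proves Theorem 1.2.iii.

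### 4.I. Limits of projections

The map $q$ is not continuous, but the next lemma shows that it can only jump within $\Delta$. The device of bounding lifts by central elements comes from [BrHaK–09, 5.2], where the limit $C$ is assumed to be non-abelian.

**4.1. Lemma.** *Suppose that $C_k\to C$ in $\mathcal C(H)$ and $q(C_k)\to D$ in $\mathcal C(\mathbf C)$. Then $p(C)\subset D$, with equality if $D\notin\Delta$.*

*Proof.* The inclusion follows from the continuity of $p$. If $D\notin\Delta$, choose $u,v\in D$ with $c=\omega(u,v)>0$. Let $z\in D$, and choose $u_k,v_k,z_k\in p(C_k)$ tending to $u,v,z$. By (4.1), the group $C_k$ contains the central element $\omega(u_k,v_k)$, which lies in $]0,2c[$ for large $k$. So $z_k$ has a lift $(z_k,t_k)\in C_k$ with $0\le t_k\le2c$. An accumulation point of these lifts is an element of $C$ above $z$. $\square$

**4.2. Proposition.**

(i) *If $C\in\mathcal C(H)$ is not abelian, then $p(C)$ is closed and $q$ is continuous at $C$.*

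(ii) *If a continuous map $\kappa:\mathcal C(\mathbf C)\to\mathbf S^4$ is constant on $\Delta$, then $\kappa\circ q$ is continuous on $\mathcal C(H)$.*

(iii) *If $q(C_k)\to D$, where $D\cong\mathbf R\oplus\mathbf Z$ or $D=\mathbf C$, then $C_k\to p^{-1}(D)$. In particular, $p^{-1}(D)$ is the only closed subgroup with projection $D$.*

*Proof.* Applied to a constant sequence, the lemma shows that $p(C)=q(C)$ when $C$ is not abelian.

Let now $C_k\to C$, and let $D$ be the limit of a subsequence of $(q(C_k))$. By the lemma, either $D=q(C)$, or $D$ and $q(C)$ both lie in $\Delta$. This proves (i) and (ii).

In (iii), the limit $C$ of any convergent subsequence of $(C_k)$ satisfies $p(C)=D$. As $\omega(D,D)=\mathbf R$, formula (4.1) gives $Z(H)\subset C$, so $C=p^{-1}(D)$. $\square$

Let $\mathcal M=\{C\in\mathcal C(H)\mid p(C)\in\mathcal L(\mathbf C)\}$. For $C\in\mathcal M$ with $p(C)$ of coarea $c$, formula (4.1) gives $[C,C]=c\mathbf Z$. So the closed group $C\cap Z(H)$ is either $\frac cn\mathbf Z$ for an integer $n=n(C)\ge1$, or the whole of $\mathbf R$. In the second case we put $n(C)=\infty$.

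**4.3. Proposition.**

(i) *The set $\mathcal M$ is open, and its complement is $\mathcal A(H)\cup j(\Sigma^2)$.*

(ii) *The lattices of $H$ are the groups $C\in\mathcal M$ with $n(C)<\infty$.*

(iii) *The function $C\mapsto 1/n(C)$ is continuous on $\mathcal M$. Hence, for finite $n$, the set $\mathcal L_n(H)$ is open in $\mathcal C(H)$ and closed in $\mathcal M$.*

*Proof.* (i) The set $\mathcal M$ is open by Proposition 4.2.i, since $\mathcal L(\mathbf C)$ is open. A non-abelian group outside $\mathcal M$ has a closed projection isomorphic to $\mathbf R\oplus\mathbf Z$ or $\mathbf R^2$, so it lies in $j(\Sigma^2)$ by Proposition 4.2.iii. Conversely, no group in $\mathcal A(H)\cup j(\Sigma^2)$ projects onto a lattice.

(ii) If $C\in\mathcal M$ and $n(C)<\infty$, then $C$ is discrete and cocompact, since $p(C)$ is so in $\mathbf C$ and $C\cap Z(H)$ is so in $Z(H)$. Conversely, a lattice is discrete, so it does not contain $Z(H)$. Nor does it lie in a vertical plane $P$, since $H/P\cong\mathbf R$ carries no invariant probability measure. By (i), it lies in $\mathcal M$ and has finite $n$.

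(iii) Let $C_k\to C$ in $\mathcal M$. Then $p(C_k)\to p(C)$, so $\ell_1(p(C_k))$ is bounded away from $0$. A sequence $g_k\in C_k$ with central limit is therefore eventually central. It follows that $C_k\cap Z(H)\to C\cap Z(H)$. Viewing these groups in $\mathbf R\subset\mathbf C$, we have, as in [BrHaK–09, 5.3],
$$\frac1{n(C)}=\frac{\ell_1(C\cap Z(H))}{\operatorname{coarea}(p(C))},$$
and the claim follows from Lemma 3.1. $\square$

This proves the decomposition of $\mathcal C(H)$ in Theorem 1.2, Claim (iv) of that theorem, and the openness of $\mathcal L(H)$.

### 4.II. Automorphisms

We recall the computation of $\operatorname{Aut}(H)$, the group of continuous automorphisms [BrHaK–09, 5.1]. For $w\in\mathbf C$ and $g\in GL_2(\mathbf R)$, the linear map
$$\alpha_{w,g}(z,t)=\big(gz,\ t\det g+\omega(w,gz)\big)\tag{4.2}$$
is an automorphism of $H$, and $\alpha_{w,g}\,\alpha_{w',g'}=\alpha_{w+gw',\,gg'}$.

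There are no others. Indeed, after composition with some $\alpha_{0,g}$, an automorphism $\alpha$ induces the identity on $H/Z(H)$. Then $x\mapsto\alpha(x)x^{-1}$ is a continuous homomorphism $H\to Z(H)$. It factors through $H/[H,H]=\mathbf C$, so it equals $\omega(w,p(\cdot))$ for some $w$, and $\alpha=\alpha_{w,1}$.

Thus $\operatorname{Aut}(H)\cong\mathbf R^2\rtimes GL_2(\mathbf R)$. By (2.1), this group acts continuously on $\mathcal C(H)$.

## 5. Abelian closed subgroups of the Heisenberg group

The untwisting and the double cosets in this section follow [BrHaK–09, 6.1]. We identify $\mathcal C(\mathbf C)$ with $\mathbf S^4$ by means of $F$.

For $\varphi\in[0,\pi]$, the map $\iota_\varphi(x+iy)=(ye^{i\varphi},x)$ is an isomorphism from $\mathbf C$ onto a vertical plane. By (2.1), the surjection
$$\Psi:\mathbf S^4\times[0,\pi]\longrightarrow\mathcal A(H),\qquad\Psi(D,\varphi)=\iota_\varphi(D),$$
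is continuous. Distinct vertical planes meet in $Z(H)$, all the $\iota_\varphi$ agree on $\mathbf R$, and $\iota_\pi(z)=\iota_0(\bar z)$. So the identifications made by $\Psi$ are exactly
$$(\sigma D,\pi)\sim(D,0)\ \text{ for all }D,\qquad\quad(D,\varphi)\sim(D,\varphi')\ \text{ for }D\in I.\tag{5.1}$$

**5.1. Proposition.** *The space $\mathcal A(H)$ is as described in Theorem 1.2.ii, and it is the union of subspaces as described in Theorem 1.3.i–vi.*

*Proof.* Let $\rho_\varphi$ be the rotation of $\mathbf S^4$ through the angle $\varphi$ in the coordinates $(\operatorname{Im}a,\operatorname{Im}b)$. Then $\rho_0$ is the identity and $\rho_\pi=\sigma$. Each $\rho_\varphi$ fixes the fixed points of $\sigma$, which include the points of $I$. By (5.1), the map $(x,\varphi)\mapsto\Psi(\rho_\varphi x,\varphi)$ identifies $(x,0)$ with $(x,\pi)$, collapses $\{x\}\times[0,\pi]$ for each $x\in I$, and makes no other identification. Theorem 1.2.ii follows from (2.2).

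The six isomorphism types of closed subgroups of $\mathbf C$ give the six subspaces. For $S=\mathbf R^2$, $\mathbf R\oplus\mathbf Z$ or $\mathbf Z^2$, the set $\mathcal C_S(\mathbf C)$ misses $I$. By (5.1) and (2.2), $\mathcal C_S(H)$ is then the mapping torus of $\sigma$ on $\mathcal C_S(\mathbf C)$, which is a bundle over $\mathbf P^1$. By Theorem 1.1.i, the fibre is respectively a point, $T\times\,]0,\frac\pi2[\ \approx\mathbf P^1\times\,]0,\infty[$, or $\mathbf S^4\smallsetminus\Sigma^2$. In the second case, $\sigma$ acts trivially on the interval and by the reflection $\mathbf Rw\mapsto\mathbf R\bar w$ on $\mathbf P^1$. So the total space is $\mathbf K\times\,]0,\infty[$.

Finally, map $\mathbf P^2\times[0,\infty]$ to $\mathcal A(H)$ by sending $(\pm v,s)$ to $\mathbf Zsv$, where $v$ is a unit vector of $\mathbf C\times\mathbf R$. Here $\mathbf Zsv$ stands for $\mathbf Rv$ if $s=0$ and for $\{e\}$ if $s=\infty$. This map is continuous, and it is injective where $s<\infty$. By (2.2), $\mathcal C_{\mathbf R}(H)\approx\mathbf P^2$ and $\mathcal C_{\mathbf Z}(H)\approx\mathbf P^2\times\,]0,\infty[$. $\square$

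**5.2. Proposition.** *The group $\operatorname{Aut}(H)$ has uncountably many orbits in $\mathcal C_{\mathbf Z^2}(H)$, and at most two in each of the other spaces listed in Theorem 1.3.*

*Proof.* Each of the spaces (vii), (viii), (ix) consists of the groups $p^{-1}(D)$ with $D$ in one $GL_2(\mathbf R)$-orbit, so it is a single orbit.

The vertical planes are permuted transitively, so every orbit in $\mathcal A(H)$ contains a subgroup $A$ of $P=\mathbf R\times\mathbf R$. By (4.2), the automorphisms preserving $P$ induce on it the full stabiliser $B\subset GL(P)$ of the line $Z(H)$. The $B$-orbits of closed subgroups of $P$ isomorphic to $A$ correspond to the double cosets in $B\backslash GL(P)/\operatorname{Stab}(A)$, that is, to the orbits of $\operatorname{Stab}(A)$ on the projective line of $P$.

If $A\not\cong\mathbf Z^2$, then $\operatorname{Stab}(A)$ contains all the shears along some line, and there are at most two orbits. If $A\cong\mathbf Z^2$, then $\operatorname{Stab}(A)$ is countable, and there are uncountably many. These give distinct $\operatorname{Aut}(H)$-orbits, because an automorphism taking one lattice of $P$ to another preserves $P$. $\square$

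## 6. The spaces of lattices in the Heisenberg group

We use the base point of [BrHaK–09, 7.3]. For $z=x+iy\in\mathbf Z[i]$, let $\epsilon(z)$ be $0$ if $z\in2\mathbf Z[i]$ and $1$ otherwise. Modulo $2$ we have $\epsilon(z)\equiv x+y+xy$, and hence $\epsilon(z+z')\equiv\epsilon(z)+\epsilon(z')+\omega(z,z')$. It follows that
$$\Lambda_n=\big\{(z,t)\ \big|\ z\in\mathbf Z[i],\ \ t\in\tfrac12\epsilon(z)+\tfrac1n\mathbf Z\big\}$$
is a subgroup of $H$, and it lies in $\mathcal L_n(H)$. Since $\epsilon$ is $GL_2(\mathbf Z)$-invariant, $\alpha_{0,g}$ preserves $\Lambda_n$ for all $g\in GL_2(\mathbf Z)$.

**6.1. Proposition.** *For every integer $n\ge1$,*
$$\mathcal L_n(H)\approx\big(\mathbf R^2\rtimes GL_2(\mathbf R)\big)\big/\big(\mathbf Z^2\rtimes GL_2(\mathbf Z)\big).$$
*This is a connected aspherical 6-manifold, and $q:\mathcal L_n(H)\to\mathcal L(\mathbf C)$ is a 2-torus bundle.*

*Proof.* A lattice in $\mathcal L_n(H)$ can be moved by some $\alpha_{0,g}$ to one with projection $\mathbf Z[i]$. Such a lattice is generated by $(0,\frac1n)$ and two elements $(1,s)$, $(i,s')$, and it determines $s$ and $s'$ modulo $\frac1n$. The automorphism $\alpha_{w,1}$ replaces $(s,s')$ by $(s-\operatorname{Im}w,\ s'+\operatorname{Re}w)$. So $\operatorname{Aut}(H)$ is transitive on $\mathcal L_n(H)$, and $\alpha_{w,1}$ fixes $\Lambda_n$ if and only if $w\in\frac1n\mathbf Z[i]$.

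If $\alpha_{w,g}=\alpha_{w,1}\alpha_{0,g}$ fixes $\Lambda_n$, then $g\in GL_2(\mathbf Z)$. The stabiliser of $\Lambda_n$ is therefore $(\frac1n\mathbf Z)^2\rtimes GL_2(\mathbf Z)$, and conjugation by $\alpha_{0,\,n\cdot\mathrm{id}}$ takes it to $\mathbf Z^2\rtimes GL_2(\mathbf Z)$. Being open in $\mathcal C(H)$, the space $\mathcal L_n(H)$ is locally compact, so (2.3) gives the homeomorphism.

The quotient is connected because $GL_2(\mathbf Z)$ meets both components of $GL_2(\mathbf R)$. It is an aspherical 6-manifold because it is covered by $\mathbf R^2\times GL_2^+(\mathbf R)\approx\mathbf S^1\times\mathbf R^5$. Finally, $q$ is the natural projection from $\operatorname{Aut}(H)/\operatorname{Stab}(\Lambda_n)$ to $\operatorname{Aut}(H)/(\mathbf R^2\rtimes GL_2(\mathbf Z))\approx\mathcal L(\mathbf C)$. This is a fibre bundle with fibre $\mathbf R^2/(\frac1n\mathbf Z)^2$. $\square$

## 7. The space $\mathcal C(H)$ as a whole

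### 7.I. The frontiers of the spaces of lattices

The idea of adjoining a distant generator is that of [BrHaK–09, 8.1]. A preliminary rotation makes it apply to every subgroup isomorphic to $\mathbf Z^2$.

**7.1. Lemma.** *For every integer $n\ge1$, the closure of $\mathcal L_n(H)$ contains $\mathcal A(H)$.*

*Proof.* The vertical planes are permuted transitively by $\operatorname{Aut}(H)$, and lattices are dense among the closed subgroups of a plane. So it suffices to approximate a lattice $A$ of $P=\mathbf R\times\mathbf R$. Let $c$ be its coarea.

The directions of the primitive vectors of $A$ are dense in the circle. Choose distinct primitive vectors $v_k$ whose directions tend to that of $(0,1)$. Their lengths $t_k$ tend to $\infty$. Let $A_k$ be the image of $A$ under the Euclidean rotation of $P$ that takes $v_k$ to $(0,t_k)$. Then $A_k\to A$, and $A_k$ has a basis of the form $(0,t_k)$, $(c/t_k,s_k)$.

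Put $y_k=nt_k^2/c$ and $\gamma_k=(iy_k,0)$. The commutator of $(c/t_k,s_k)$ and $\gamma_k$ is $(0,nt_k)\in A_k$. So $\gamma_k$ normalises $A_k$, and
$$\Gamma_k=\bigcup_{m\in\mathbf Z}A_k\gamma_k^m$$
is a group. The coset $A_k\gamma_k^m$ lies in the plane $\operatorname{Im}z=my_k$, so $\Gamma_k$ is closed and $\Gamma_k\cap Z(H)=t_k\mathbf Z$. As $p(\Gamma_k)$ is a lattice of coarea $nt_k$, we have $\Gamma_k\in\mathcal L_n(H)$. Since $y_k\to\infty$, the union of the cosets with $m\ne0$ leaves every compact set, and $\Gamma_k\to A$. $\square$

**7.2. Proposition.** *The frontier of $\mathcal L_n(H)$ is $\mathcal A(H)\cup j(\Sigma^2)$. The space $\mathcal L(H)$ is dense, and its frontier is $\mathcal A(H)\cup j(\Sigma^2)\cup\mathcal L_\infty(H)$.*

*Proof.* By Proposition 4.3, the frontier of $\mathcal L_n(H)$ misses $\mathcal M$, so it lies in $\mathcal A(H)\cup j(\Sigma^2)$. It contains $\mathcal A(H)$ by Lemma 7.1. Any other point of $j(\Sigma^2)$ is $p^{-1}(D)$ with $D\cong\mathbf R\oplus\mathbf Z$ or $D=\mathbf C$. Choose lattices $L_k\to D$, and groups $\Gamma_k\in\mathcal L_n(H)$ with $p(\Gamma_k)=L_k$. Then $\Gamma_k\to p^{-1}(D)$ by Proposition 4.2.iii.

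For $g\in GL_2(\mathbf R)$, the lattices $\alpha_{0,g}(\Lambda_n)$ tend to $p^{-1}(g\mathbf Z[i])$ as $n\to\infty$. So the closure of $\mathcal L(H)$ also contains $\mathcal L_\infty(H)$, and is all of $\mathcal C(H)$. As $\mathcal L(H)$ is open, its frontier is its complement. $\square$

Propositions 4.3, 6.1 and 7.2 prove Theorem 1.2.i. Together with Propositions 5.1 and 5.2, they prove Theorem 1.3.

### 7.II. End of the proof of Theorem 1.2

*Arc-connectedness.* The spaces $\mathcal A(H)$ and $\mathcal C_{\ge Z}(H)$ are path-connected, being the images of $\Psi$ and $j$, and both contain $Z(H)$. For a lattice $\Lambda$, consider as in [BrHaK–09, 8.5] the path $s\mapsto\alpha_{0,\,s\cdot\mathrm{id}}(\Lambda)$, $0<s\le1$. As $s\to0$, the projection $s\,p(\Lambda)$ tends to $\mathbf C$, so the path tends to $H$ by Proposition 4.2.iii. Thus $\mathcal C(H)$ is path-connected. Being Hausdorff, it is arc-connected.

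*Failure of local connectedness.* Let $U$ be a neighbourhood of $p^{-1}(\mathbf Z[i])$ inside the open set $\mathcal M$. It contains $\Lambda_n$ for large $n$. The continuous function $C\mapsto1/n(C)$ is then non-constant on $U$ and has countable image, so $U$ is not connected.

*Claim* (v). For $1\le s\le2$, define $\kappa_s:\mathbf S^4\to\mathbf S^4$ by $\kappa_s[u,h]=[u,\min(sh,\pi)]$. This is a homotopy from the identity to a map $\kappa_2$ which collapses the hemisphere $h\ge\frac\pi2$ (compare [BrHaK–09, 8.9]). By (3.3), $\kappa_2\circ F$ is constant on $\Delta$. Hence
$$f=\kappa_2\circ F\circ q$$
is constant on $\mathcal A(H)$, and it is continuous by Proposition 4.2.ii. The map $f\circ j=\kappa_2$ is homotopic to the identity, so $f$ induces a surjection of $\pi_4(\mathcal C(H))$ onto $\pi_4(\mathbf S^4)\cong\mathbf Z$.

*Claim* (vi). Subgroups which contain $Z(H)$, or are contained in it, are normal. A normal subgroup containing an element $(z,t)$ with $z\ne0$ contains $\omega(z,\mathbf C)=Z(H)$, by (4.1). So $\mathcal N(H)=\mathcal C_{\ge Z}(H)\cup\mathcal C(Z(H))$. The second space is identified with $[0,\infty]$ by $\ell_1$, and it meets the first only in its endpoint $Z(H)$. $\square$

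**7.3. Remark.** The sphere $\mathcal C_{\ge Z}(H)$ is even a retract of $\mathcal C(H)$. By Borsuk's theorem [HurWa–41, Theorem VI 5], if two maps from a closed subset of a compact metric space to a sphere are homotopic and one of them extends to the whole space, then so does the other. By Claim (v), the map $j^{-1}$ is homotopic to the restriction of $f$. It therefore extends to a map $r:\mathcal C(H)\to\mathbf S^4$, and $j\circ r$ is a retraction.
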